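# Neural Network Field Theories in the Continuum: $\phi^4_3$, Stability, and Optimal Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demirtas, Halverson, Maiti, Schwartz and Stoner realized $\phi^4$ theory at infinite width and fixed momentum cutoff $\Lambda$ by deforming the parameter density of a cosine network. We take the continuum limit of this construction on the two- and three-dimensional torus, at any positive coupling. For a single layer of $N$ identically distributed neurons with propagator-weighted frequencies, we prove that the non-perturbative finite-width error in three dimensions is at most $\Lambda^2/N$ times a power of $\log\Lambda$. The network therefore converges to the $\phi^4_3$ measure with far fewer neurons than the $\Lambda^3$ modes below the cutoff. The exponent $2$ is optimal: if $N\le\Lambda^{2-\epsilon}$, the network diverges in Sobolev spaces that support $\phi^4_3$. In two dimensions a width polylogarithmic in $\Lambda$ suffices, whereas the existing construction uses of order $\Lambda^4\log\Lambda$ neurons. The main tool is an ultraviolet stability bound that is uniform in an arbitrary background field.

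## 1 Introduction

A neural network with random parameters is a random function, and so defines a Euclidean field theory. Demirtas et al. [1] used this neural network field theory (NN-FT) to engineer $\phi^4$ theory. They begin with a layer of $N$ cosine neurons, which becomes a free field with cutoff $\Lambda$ as $N\to\infty$ [2]. They then multiply the parameter density by $e^{-V}$, where $V$ is the quartic interaction evaluated on the network.

That construction is made at infinite width and fixed cutoff. A continuum theory needs $\Lambda\to\infty$, and an actual network has finite $N$. Two questions follow:

- Does the deformed network have a continuum limit, with the counterterms of ordinary $\phi^4$ theory?
- How many neurons are needed at cutoff $\Lambda$?

We answer the first in dimensions two and three, and determine the exponent in the second for dimension three.

### 1.1 Width and Stability

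A rough argument suggests the answer. Let $G_0$ be the variance of the cutoff free field, so that $G_0\asymp\Lambda$ in three dimensions. The Wick-ordered potential
$$\lambda:\!\phi^4\!:\;=\lambda(\phi^2-3G_0)^2-6\lambda G_0^2$$
has wells of depth $6\lambda G_0^2$. A Gaussian field has too many independent modes to settle in them. A network can do so by adjusting each of its neurons, at an entropic cost of about $N$. One therefore expects a threshold near $N=G_0^2$.

This argument is only motivation. The difficulty is to show that above the threshold no rearrangement of the neurons is favored, although the weight $e^{-V}$ can be as large as $e^{6\lambda G_0^2}$.

### 1.2 Related Work

**Existence.** Ferko, Halverson and Mutchler [3] proved that every measure on tempered distributions has some network representation. Their argument is non-constructive, and they raise the realization of $\phi^4_3$ through [1] as a further direction. Lattice realizations are studied in [4].

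The closest result to ours is Frank's construction of $\phi^4_2$ in finite volume [5]. It gives momentum shell $j$ its own $N_j\ge c_0(j+1)2^{4j}$ neurons, hence of order $\Lambda^4\log\Lambda$ in total. It freezes the frequencies and phases, and Wick orders with their sampled variance. Three dimensions lie outside its scope. We use one population of neurons and deterministic counterterms, and we deform the density of all parameters, as in [1]. The infrared regulators differ: [5] uses the plane with a smooth spatial cutoff, and we use the torus.

**Finite width.** Sen and Vaidya [6] found cutoff-enhanced $1/N$ corrections in perturbation theory, including a term proportional to $\lambda G_0^2/N$. Zhang [7] identified propagator-weighted frequencies as the choice that minimizes finite-width noise within a family of architectures. Obstructions to an exact quantum field theory at fixed finite width appear in [8, 9]. They do not apply to the limits taken here.

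**Methods.** We take the existence of $\phi^4_3$ from Barashkov and Gubinelli [10]. We also use their variational method, including the shift that removes the cubic term. Other borrowed tools are Gaussian conditioning [11], uniform approximation of kernels by random features [12], Talagrand's inequality [13], Lindeberg replacement [14], and trace estimates for random operators in the manner of [15]. Shen and Xu [16] proved a different universality statement, for the $\phi^4_3$ dynamics with non-Gaussian noise.

### 1.3 Summary of Results and Organization

- **A Non-Perturbative Error Bound.** Theorem 1 compares the finite network with cutoff $\phi^4$ theory, for any frequency law and any positive coupling.
- **$\phi^4_3$ as a NN-FT.** Corollary 2 gives the continuum limit with $\Lambda^2(\log\Lambda)^{O(1)}$ neurons in $d=3$ and $(\log\Lambda)^{O(1)}$ neurons in $d=2$. It also covers the uniform frequencies of [1], with $\Lambda^d(\log\Lambda)^{O(1)}$ neurons.
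- **Optimality.** Theorem 3 shows that the exponent $2$ in $d=3$ cannot be lowered by changing the frequency law.
- **Stability in a Background.** Proposition 4 bounds the partition function uniformly over all deterministic shifts of the field. This lets us treat atypical neurons as a background.

Section 2 states the results. Sections 3–5 prove the error bound and the continuum limit, and Section 6 proves optimality. Feynman graph estimates are in the appendices.

## 2 $\phi^4$ Theory at Finite Width

### 2.1 Architecture and Parameter Density

Let $d\in\{2,3\}$, and give the torus $(\mathbb R/2\pi\mathbb Z)^d$ total volume one. Other sizes and normalizations follow by rescaling. Write $\ell=\log\Lambda$, and let $\mathcal P$ be the space of real trigonometric polynomials with frequencies $|k|\le\Lambda$.

Fix $m,\lambda>0$ and $K_0\ge1$. The cutoff propagator is
$$G(x)=\sum_{k\in\mathbb Z^d}\hat G(k)e^{ik\cdot x},\qquad \hat G(k)=\frac{\chi_\Lambda(k)}{|k|^2+m^2}.$$
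Here $\chi_\Lambda$ is even, takes values in $[0,1]$, vanishes for $|k|>\Lambda$, and is at least $1/2$ for $|k|\le\Lambda/K_0$. The variance $G_0=G(0)$ is of order $\ell$ in $d=2$ and of order $\Lambda$ in $d=3$.

Let $p$ be a probability law with the same support as $\hat G$. The network is
$$\phi_\theta=\sum_{i=1}^N\xi_i,\qquad \xi_i(x)=\sqrt{2w(b_i)}\,a_i\cos(b_i\cdot x+c_i),\qquad w(k)=\frac{\hat G(k)}{Np(k)}.\tag{1}$$
Under the undeformed law $P_0$ all parameters are independent: $a_i$ is standard normal, $b_i\sim p$, and $c_i$ is a uniform phase. Each neuron has covariance $G/N$.

Let $H_n(\cdot\,;v)$ be the monic Hermite polynomial for variance $v$, and put $:\!\phi^n\!:\,=H_n(\phi;G_0)$. The interaction and the deformed parameter law are
$$V(\phi)=\int\big(\lambda:\!\phi^4\!:+\,\beta:\!\phi^2\!:\big),\qquad P(d\theta)=Z_N^{-1}e^{-V(\phi_\theta)}P_0(d\theta),\tag{2}$$
where the mass counterterm satisfies $|\beta|\le K_0\ell$. We write $\langle\cdot\rangle_N$ for expectations under $P$. Replacing $\phi_\theta$ by the Gaussian field with covariance $G$ gives ordinary cutoff $\phi^4$ theory, with partition function $Z_G$ and expectations $\langle\cdot\rangle_G$.

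The frequency law enters our bounds through
$$N_*=\max_{k:\,p(k)>0}\frac{\hat G(k)}{p(k)\,\big(\hat G(k)+1/G_0\big)},\qquad \delta=\frac{N_*}{N}.\tag{3}$$

*Example: Two Frequency Laws.* The uniform law of [1] has $N_*=O(\Lambda^d)$. The law $p=\hat G/G_0$ of [7] has $N_*\le G_0^2$.

### 2.2 The Continuum Limit

Call $F\in C^4(\mathcal P)$ an *observable of order $n$* if there are $f_1,\dots,f_n$ with $\|f_i\|_{4/3}\le1$ such that
$$|D^jF(\phi)[u,\dots,u]|\le\|u\|_4^j\,(1+M(\phi))^n\quad(0\le j\le4),\qquad M(\phi)=\max_i\Big|\int f_i\phi\Big|.$$
For $n=0$ we put $M=0$. A product of $n$ smeared fields is such an observable, up to a constant factor.

**Theorem 1.** *There is an absolute constant $A$ such that, for $\Lambda\ge\Lambda_0(m,\lambda,K_0)$ and $\delta\le\ell^{-A}$,*
$$|Z_N/Z_G-1|\le\delta\,\ell^A,\qquad |\langle F\rangle_N-\langle F\rangle_G|\le K_n\,\delta\,\ell^{A(n+1)}\big(1+|\langle F\rangle_G|\big)$$
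*for every observable $F$ of order $n$. The constant $K_n$ depends only on $n,m,\lambda,K_0$.*

We combine this with the known Gaussian limit. In $d=3$, take the smooth cutoff of [10] and its standard two-loop counterterm $\beta=O(\ell)$. By [10, Theorem 1], $\langle e^{-f}\rangle_G$ converges as $\Lambda\to\infty$ for every continuous $f$ of at most linear growth on the Hölder–Besov space $\mathcal C^{-1/2-\kappa}$, for small $\kappa>0$.

It follows that the law of the cutoff field converges weakly in $H^{-s}$ for every $s>1/2$, and that its correlators against smooth test functions converge. The limit is the $\phi^4_3$ measure. In $d=2$ the same conclusions hold with $\beta=0$ and $s>0$ [17].

**Corollary 2.** *With these cutoffs and counterterms, let $\Lambda\to\infty$ with $N\ge N_*\ell^{A+1}$. Then the law of $\phi_\theta$ under $P$ converges weakly to the $\phi^4_d$ measure in $H^{-s}$, for every $s>(d-2)/2$. The smeared $n$-point functions converge if $N\ge N_*\ell^{A(n+1)+1}$.*

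Prescribing one neuron for each real Fourier mode would reproduce the cutoff Gaussian field exactly, but it would take of order $\Lambda^d$ neurons. With $p=\hat G/G_0$, Corollary 2 allows networks that occupy a vanishing fraction of the modes. Their law is singular with respect to the cutoff theory, so it cannot be controlled through a density ratio.

**Theorem 3.** *Let $d=3$, $0<\epsilon\le1$ and $N\le\Lambda^{2-\epsilon}$. Let $p$ be any frequency law with $p(0)\ge\Lambda^{-K_0}$. Then, in $P$-probability as $\Lambda\to\infty$,*
$$\frac1{G_0}\int\phi_\theta^2\to3,\qquad \|\phi_\theta\|_{H^{-s}}\to\infty\quad\text{for }\ \frac12<s<\frac2{4-\epsilon}.$$
*In particular, the convergence in Corollary 2 fails.*

**Conventions.** Constants $K$ may depend on $m,\lambda,K_0$ and may change from line to line. The letter $L$ denotes a quantity bounded by $K$ times an absolute power of $\ell$. In Sections 3–5, $\Lambda$ is large and $\delta\le\ell^{-A}$. The exponent $A$ is chosen last, so $\delta$ is smaller than any required power of $1/L$.

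By (3), $w(k)\le\delta(\hat G(k)+1/G_0)$. Since $\sum_k\hat G(k)^2\le K$, this gives
$$\max w\le K\delta,\qquad N\,\mathbb E\,w(b)^2\le K\delta,\qquad G_0/N=\mathbb E\,w(b).\tag{4}$$

## 3 Stability in a Background Field

At fixed frequencies and phases the network is Gaussian, but its covariance is sparse and is not translation invariant. This section proves stability for such covariances, in two steps:

- **Centering the Drift.** We absorb the mean of the variational drift into the background, so that the quartic term controls the background.
- **Estimating the Remainder.** We bound the other terms using only two properties of the covariance.

Put $\rho=\delta\ell$. Call the covariance $C$ of a centered Gaussian element of $\mathcal P$ *admissible* if
$$\sup_{x,y}|C(x,y)-G(x-y)|\le K_1\sqrt\rho,\qquad C\le K_1(G+\rho/G_0)\ \text{ as operators on }L^2.\tag{5}$$
The constant $K_1\ge1$ is fixed in Section 4.1.

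For symmetric kernels write $\|C\|_q=\sup_x\|C(x,\cdot)\|_q$. The Hausdorff–Young inequality gives $\|G\|_3\le K\ell^{2/3}$. Hence (5) implies
$$\|C\|_2\le K,\qquad\|C\|_3\le L,\qquad\Big|\iint C^4-\int G^4\Big|\le L.\tag{6}$$

For real functions $\mu\in L^2$ and $h\in L^{4/3}$, define
$$V_{\mu,h}(\psi)=\int\big(\lambda:\!\psi^4\!:+\,\mu:\!\psi^2\!:+\,h\psi\big),\qquad\mathcal N(\mu,h)=1+\|\mu\|_2^2+\|h\|_{4/3}^{4/3}.$$

**Proposition 4.** *If $W$ is a centered Gaussian field with admissible covariance, then*
$$\sup_{\eta\in\mathcal P}\ \mathbb E\,e^{-V_{\mu,h}(W+\eta)}\le Z_G\,e^{L\mathcal N(\mu,h)}.$$

The supremum places no restriction on the size of $\eta$.

### 3.1 Centering the Drift

We use the identities
$$H_4(x;v+\sigma)=H_4(x;v)-6\sigma H_2(x;v)+3\sigma^2,\qquad H_2(x;v+\sigma)=H_2(x;v)-\sigma.\tag{7}$$
By (5) and (7), Wick ordering with $C(x,x)$ in place of $G_0$ changes $\mu$ by a bounded function and adds a constant of size at most $K\mathcal N$. We make this replacement for the rest of the section.

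Let $B_s$ be a standard Brownian motion in $\mathcal P\subset L^2$. Set $W_s=C^{1/2}B_s$ and $W=W_1$. Write $[W_s^n]$ for Wick powers with respect to the variance of $W_s$. These are martingales in $s$.

The functional $V_{\mu,h}$ is a polynomial on $\mathcal P$ that is bounded below. The Boué–Dupuis formula [18], in the form of [10, Theorem 2], therefore gives
$$-\log\mathbb E\,e^{-V_{\mu,h}(W+\eta_0)}=\inf_u\mathbb E\Big[V_{\mu,h}(W+\zeta)+\frac12\int_0^1\|u_s\|_2^2\,ds\Big],\qquad\zeta=\eta_0+\int_0^1C^{1/2}u_s\,ds,\tag{8}$$
where $u$ ranges over adapted drifts. We may restrict to drifts of finite cost, for which $\mathbb E\|\zeta\|_4^4<\infty$.

Write $u_s=-4\lambda C^{1/2}[W_s^3]+v_s$, and define
$$U=-4\lambda\int_0^1C[W_s^3]\,ds,\qquad y=\int_0^1(v_s-\mathbb Ev_s)\,ds,\qquad Y=C^{1/2}y,\qquad\eta=\mathbb E\zeta.$$
Then $\zeta=\omega+Y$ with $\omega=U+\eta$. The new background $\eta$ is deterministic.

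Expand $V_{\mu,h}(W+\zeta)$ in powers of $\zeta$. The martingale property and completion of the square give
$$\mathbb E\Big[4\lambda\int[W^3]\zeta+\frac12\int_0^1\|u_s\|_2^2\,ds\Big]=\frac12\mathbb E\int_0^1\|v_s\|_2^2\,ds-12\lambda^2\iint C^4.$$
Thus the cost in (8) equals
$$-12\lambda^2\iint C^4+\Theta+\mathbb ER,\tag{9}$$
where
$$\Theta=\mathbb E\Big[\frac12\int_0^1\|v_s\|_2^2\,ds+\lambda\|\zeta\|_4^4\Big],\qquad R=\int\big(6\lambda[W^2]\zeta^2+4\lambda W\zeta^3+2\mu W\zeta+\mu\zeta^2+h\zeta\big).$$

Appendix A proves
$$\mathbb E\|U\|_4^4+\Big|\mathbb E\int[W^2]U^2\Big|+\Big|\mathbb E\int WU^3\Big|+\mathbb E\big\|C^{1/2}([W^2]U)\big\|_2^2\le L.\tag{10}$$
Taking $C=G$, $\eta_0=0$, $v=0$ and $(\mu,h)=(\beta,0)$ in (9) gives the lower bound
$$\log Z_G\ge12\lambda^2\int G^4-L.\tag{11}$$

For the upper bound, introduce the energy
$$\mathcal E=1+\|y\|_2^2+\|Y\|_4^4+\|\eta\|_4^4+\|U\|_4^4.$$
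Jensen's inequality gives $\|\eta\|_4^4\le\mathbb E\|\zeta\|_4^4$, which is the purpose of centering. Together with (10) and $Y=\zeta-U-\eta$, it yields $\mathbb E\mathcal E\le K\Theta+L$.

We will show that for every fixed $\varepsilon>0$,
$$|\mathbb ER|\le\varepsilon\,\mathbb E\mathcal E+L\mathcal N,\tag{12}$$
where the constant in $L$ may depend on $\varepsilon$. For small $\varepsilon$, the cost (9) is then at least $-12\lambda^2\iint C^4-L\mathcal N$. With (6) and (11), this proves Proposition 4.

### 3.2 Estimating the Remainder

Young's inequality bounds $|\int(\mu\zeta^2+h\zeta)|$ by $\varepsilon\mathcal E+K\mathcal N$.

Since $U$ lies in the third Wiener chaos and $\eta$ is deterministic, orthogonality and parity give
$$\mathbb E\int\mu W\omega=0,\qquad\mathbb E\int[W^2]\omega^2=\mathbb E\int[W^2]U^2,\qquad\mathbb E\int W\omega^3=\mathbb E\int WU^3.$$
These terms are covered by (10).

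For the terms $\int\mu WY$ and $\int[W^2]\omega Y$, use $|\int fY|\le\|C^{1/2}f\|_2\|y\|_2$. By the Schur test, (6) and (10),
$$\mathbb E\|C^{1/2}(\mu W)\|_2^2=\iint\mu(x)C(x,x')^2\mu(x')\le K\|\mu\|_2^2,$$
$$\mathbb E\|C^{1/2}([W^2]\omega)\|_2^2\le L+4\iint\eta(x)C(x,x')^3\eta(x')\le L(1+\|\eta\|_2^2).$$
Young's inequality puts both contributions in the form (12). What remains of $R$ is
$$R'=6\lambda\int[W^2]Y^2+4\lambda\int W\big((\omega+Y)^3-\omega^3\big).$$

Fix $t\in(0,1]$. Let $T=e^{t\Delta}$ have kernel $g_t$, and put $Q=1-T$ and $J=\int_0^t\nabla g_s\,ds$. Appendix B constructs an event $\Omega$, with $\mathbb P(\Omega^c)\le K\Lambda^{-10}$, on which
$$\|W\|_\infty\le L\sqrt{G_0},\tag{13}$$
$$t^{1/4}\|T(W\omega^j)\|_{4/j}+t^{-1/4}\|J*(W\omega^j)\|_{4/j}\le L(1+\|\eta\|_4)^j\qquad(j=0,1,2),\tag{14}$$
$$\|C^{1/2}Q[W^2]QC^{1/2}\|_{\rm op}\le L(t^{1/4}+\sqrt\rho)^{1/4},\qquad\|T[W^2](1+Q)C^{1/2}\|_{\rm op}\le Lt^{-3/4}.\tag{15}$$
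Here $[W^2]$ acts by multiplication, $4/0$ means $\infty$, and $L$ does not depend on $t$ or $\eta$.

**The quadratic term.** We have $Y^2=(QY)^2+(TY)\,(1+Q)Y$. On $\Omega$, (15) therefore gives
$$\Big|\int[W^2]Y^2\Big|\le L(t^{1/4}+\sqrt\rho)^{1/4}\mathcal E+Lt^{-3/4}\mathcal E^{3/4}.$$

**The cubic term.** We have no uniform $H^1$ bound on $Y$, but it is close to a function that has one. Put $\tau=\rho/G_0$ and $\tilde Y=e^{\tau\Delta}Y$. For any Fourier multiplier $\mathsf m$, the operator bound in (5) gives
$$\|\mathsf mY\|_2^2\le K\sup_k|\mathsf m(k)|^2\big((1+|k|^2)^{-1}+\tau\big)\,\|y\|_2^2.$$
Hence
$$\|Y-\tilde Y\|_2\le K\sqrt\tau\,\|y\|_2,\qquad\|\nabla\tilde Y\|_2\le K\|y\|_2,$$
and also $\|\tilde Y\|_4\le\|Y\|_4$. By (13), replacing $Y$ with $\tilde Y$ in the cubic term costs at most
$$K\|W\|_\infty\|Y-\tilde Y\|_2(\|\omega\|_4+\|Y\|_4)^2\le L\sqrt\rho\,\mathcal E.$$

The resulting terms are multiples of $\int W\omega^j\tilde Y^{3-j}$ for $j=0,1,2$. Integration by parts gives
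$$\int W\omega^j\tilde Y^{3-j}=\int T(W\omega^j)\,\tilde Y^{3-j}+\int\big(J*(W\omega^j)\big)\cdot\nabla(\tilde Y^{3-j}).$$
The exponent dual to $4/j$ is $4/(4-j)$. By Hölder's inequality,
$$\|\tilde Y^{3-j}\|_{4/(4-j)}\le\mathcal E^{(3-j)/4},\qquad\|\nabla(\tilde Y^{3-j})\|_{4/(4-j)}\le3\|\nabla\tilde Y\|_2\|\tilde Y\|_4^{2-j}\le K\mathcal E^{1-j/4}.$$
So (14) bounds each term by $Lt^{-1/4}\mathcal E^{3/4}+Lt^{1/4}\mathcal E$.

**Collecting the bounds.** On $\Omega$ we have shown
$$|R'|\le L(t^{1/4}+\sqrt\rho)^{1/4}\mathcal E+Lt^{-3/4}\mathcal E^{3/4}.$$
Choose $t$ to be a sufficiently negative absolute power of $\ell$. For $A$ large, the coefficient of $\mathcal E$ is then at most $\varepsilon$. Young's inequality gives $|R'|\le2\varepsilon\mathcal E+L$.

On $\Omega^c$ we use the crude bound $|R'|\le\varepsilon\mathcal E+K(\|[W^2]\|_2^2+\|W\|_4^4)$. By Cauchy–Schwarz, the last two terms contribute at most $K\Lambda^{-5}G_0^2\le K$ to the expectation. After renaming $\varepsilon$, this proves (12) and Proposition 4. ∎

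## 4 Stability in Parameter Space

The deformation (2) reweights frequencies and phases, so a bound for typical draws is not enough. We show that every draw can be repaired by changing some neurons. The neurons that are removed become a background, and their replacements cost only a mass shift.

For $0\le j<N$ define the hybrid field
$$\Phi_j=\xi_1+\dots+\xi_j+\Gamma,$$
where $\Gamma$ is an independent Gaussian field with covariance $(N-1-j)G/N$.

**Proposition 5.** *Uniformly in $j$,*
$$\sup_{\eta\in\mathcal P}\ \mathbb E\,e^{-V_{\mu,h}(\Phi_j+\eta)}\le Z_G\,e^{L\mathcal N(\mu,h)}.$$

### 4.1 Typical Hidden Layers

Given $\vartheta=(b_i,c_i)_{i\le j}$, the field $\Phi_j$ is Gaussian with covariance
$$C_\vartheta(x,x')=\sum_{i\le j}2w(b_i)\cos(b_i\cdot x+c_i)\cos(b_i\cdot x'+c_i)+\frac{N-1-j}{N}G(x-x').$$
Let $\mathcal A$ be the set of $\vartheta$ for which $C_\vartheta$ is admissible and $\sum_iw(b_i)^2\le K_1\delta$. We claim that $\mathbb P(\mathcal A)\ge1/2$ for a suitable $K_1$. The condition on $\sum_i w(b_i)^2$ holds with probability at least $9/10$, by (4) and Markov's inequality.

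For the kernel bound, $\mathbb EC_\vartheta=(1-1/N)G$ differs from $G$ by at most $K\delta$. By (4), the independent summands are bounded by $K\delta$ and have total variance at most $K\delta$. Bernstein's inequality bounds the fluctuation at a fixed $(x,x')$ by $K\sqrt{\delta\ell}$, except with probability $\Lambda^{-7}$.

A trigonometric polynomial of degree $\Lambda$ is bounded by twice its maximum on a grid of mesh $1/(K\Lambda)$. A union bound over at most $K\Lambda^6$ grid points gives the first part of (5), with probability tending to one.

For the operator bound, let $n_k$ count the neurons with $b_i=k$. Chernoff's bound gives $n_k\le K(Np(k)+\ell)$ for all $k$, with probability tending to one. Then $n_kw(k)\le K(\hat G(k)+\rho/G_0)$. For real $f$,
$$\langle f,C_\vartheta f\rangle\le2\sum_kn_kw(k)|\hat f(k)|^2+\langle f,Gf\rangle.$$
This gives the second part of (5) and proves the claim.

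### 4.2 Repairing an Atypical Layer

Define
$$D(\vartheta)=\min_{\vartheta'\in\mathcal A}\ \sum_{i:\ \vartheta_i\ne\vartheta_i'}w(b_i').$$
The sum takes finitely many values and $\mathcal A$ is compact, so the minimum is attained and $D$ is measurable.

Talagrand's inequality [13] states that, for a product probability measure and a measurable set $\mathcal B$,
$$\mathbb P(\mathcal B)\,\mathbb P\big(d_T(\cdot,\mathcal B)\ge z\big)\le e^{-z^2/4},\qquad d_T(\vartheta',\mathcal B)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \inf_{\vartheta\in\mathcal B}\sum_{i:\ \vartheta_i\ne\vartheta_i'}\alpha_i.$$
Take $\mathcal B=\{D\ge r\}$. For $\vartheta'\in\mathcal A$, the weights $\alpha_i=w(b_i')/\sqrt{K_1\delta}$ show that $d_T(\vartheta',\mathcal B)\ge r/\sqrt{K_1\delta}$. Therefore
$$\mathbb P(D\ge r)\le2e^{-r^2/(4K_1\delta)}.\tag{16}$$

Now fix $\vartheta$ and a minimizer $\vartheta'$. Write $\Phi_j+\eta=W^{\rm c}+\tilde\eta$, where $W^{\rm c}$ consists of $\Gamma$ and the neurons common to $\vartheta$ and $\vartheta'$. The remainder $\tilde\eta$ is independent of $W^{\rm c}$, and we condition on it.

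Let $W^{\rm r}$ be the sum of the other neurons of $\vartheta'$, with fresh output weights. Its variance $\sigma(x)$ lies in $[0,2D]$, and $W^{\rm c}+W^{\rm r}$ has the admissible covariance $C_{\vartheta'}$.

Let $\tilde V$ be $V_{\mu,h}$ with Wick constant $G_0+\sigma(x)$. The Hermite identity $\mathbb EH_n(\psi+W^{\rm r};G_0+\sigma)=H_n(\psi;G_0)$ gives $\mathbb E\tilde V(\psi+W^{\rm r})=V_{\mu,h}(\psi)$. By Jensen's inequality,
$$\mathbb E\,e^{-V_{\mu,h}(W^{\rm c}+\tilde\eta)}\le\mathbb E\,e^{-\tilde V(W^{\rm c}+W^{\rm r}+\tilde\eta)}.$$

By (7), $\tilde V=V_{\mu-6\lambda\sigma,\,h}+\int(3\lambda\sigma^2-\mu\sigma)$. Proposition 4 bounds the right side by $Z_G\exp\big(L\mathcal N(\mu,h)+LD^2\big)$, whatever the value of $\tilde\eta$. Finally, (16) gives $\mathbb Ee^{LD^2}\le K$ because $L\delta$ is small. This proves Proposition 5. ∎

## 5 From Neurons to Gaussians

We now replace the neurons by Gaussian fields one at a time. Stability costs a factor $e^L$, which is too large to use directly. We first turn it into a bound of size $L$ on the derivatives of $V$.

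### 5.1 Derivatives of the Interaction

Fix $\Phi=\Phi_j$, an observable $F$ of order $n$, and a direction $u\in\mathcal P$ with $\|u\|_4=1$. Expand
$$V(\Phi+zu)=V(\Phi)+\sum_{k=1}^4z^kV_k,\qquad X=M(\Phi)+\sum_{k=1}^4|V_k|.$$
There is a quantity $L_1\ge1$ of type $L$, independent of $j$, $u$ and $n$, such that
$$\mathbb E\,e^{X-V(\Phi)}\le(2n+1)Z_G\,e^{L_1}.\tag{17}$$

To prove this, bound $e^X$ by a sum, over $i$ and over signs $s_0,\dots,s_4$, of the terms $\exp(-s_0\int f_i\Phi-\sum_{k\ge1}s_kV_k)$. The $f_i$ term is absent when $n=0$. With $\psi=\Phi+s_1u$,
$$V(\Phi)+\sum_{k=1}^4s_kV_k=V(\psi)+\sum_{k=2}^4(s_k-s_1^k)V_k,$$
where
$$V_2=\int\big(6\lambda(:\!\psi^2\!:-\,2s_1\psi u+u^2)+\beta\big)u^2,\qquad V_3=4\lambda\int(\psi-s_1u)u^3,\qquad V_4=\lambda.$$
Each total exponent is thus $-V_{\mu,h}(\psi)+O(\ell)$, with $|\mu|\le|\beta|+Ku^2$ and $|h|\le K|u|^3+|f_i|$. Proposition 5 with $\eta=s_1u$ gives (17).

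Put $\Psi=Fe^{-V}$. The same proposition gives, after enlarging $L_1$,
$$\sup_{\eta\in\mathcal P}\mathbb E|\Psi(\Phi+\eta)|\le K_nZ_G\,e^{L_1}.\tag{18}$$

### 5.2 One Replacement

Let $\xi$ be independent of $\Phi$. It is either a neuron or a centered Gaussian field with covariance $G/N$. Both choices are symmetric and have the same covariance. The cubic Taylor polynomial of $\Psi(\Phi+\xi)$ in $\xi$ therefore has the same expectation for both, and it suffices to bound the remainder $\mathcal R$.

Condition on $\xi$. Put $r=\|\xi\|_4$, $u=\xi/r$, $L_0=4L_1$ and $Z_\Phi=\mathbb Ee^{-V(\Phi)}$. For $|z|\le1$ and $k\le4$,
$$|\partial_z^k\Psi(\Phi+zu)|\le K_n(1+X)^{n+4}e^{|z|X}e^{-V(\Phi)}.\tag{19}$$

Suppose $r\le1/L_0$. On $\{X\le L_0\}$, the factor $(1+X)^{n+4}e^{rX}$ is at most $K_nL_0^{n+4}$. On $\{X>L_0\}$, it is at most $K_ne^{X/2}\le K_ne^{X-2L_1}$. Taylor's theorem and (17) give
$$\mathbb E_\Phi|\mathcal R|\le K_nr^4L_0^{n+4}(Z_\Phi+Z_G).$$

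Suppose $r>1/L_0$. We bound $\Psi(\Phi+\xi)$ by (18), and its Taylor polynomial by (17) and (19). This gives
$$\mathbb E_\Phi|\mathcal R|\le K_n(1+r)^3e^{L_1}Z_G\le K_nr^4L_0^4e^{L_1}Z_G.$$

For both choices of $\xi$ we can write $r\le\sqrt{2\bar w}\,S$, with $S$ independent of $\bar w$ and $\mathbb Ee^{S^2/4}\le K$:

- For a neuron, take $\bar w=w(b)$ and $S=|a|$.
- For the Gaussian field, take $\bar w=G_0/N$ and $S=r/\sqrt{\bar w}$. By Jensen's inequality, the moments of $S$ of order at least four are bounded by those of a standard normal.

By (4), $\bar w\le K\delta$ and $\mathbb E\bar w^2\le K\delta/N$. Hence
$$\mathbb Er^4\le\frac{K\delta}N,\qquad\mathbb E[r^4;\,r>1/L_0]\le\frac{K\delta}Ne^{-1/(K\delta L_0^2)}\le\frac{K\delta}Ne^{-L_1}.$$
In either case, therefore,
$$\mathbb E|\mathcal R|\le K_n\frac\delta NL_0^{n+4}(Z_\Phi+Z_G).\tag{20}$$

### 5.3 Summing the Replacements

For $0\le j\le N$, let $z_j(F)$ be the expectation of $\Psi$ on the sum of $j$ neurons and an independent Gaussian field with covariance $(N-j)G/N$. Then $z_0(F)=Z_G\langle F\rangle_G$ and $z_N(F)=Z_N\langle F\rangle_N$. The difference $z_{j+1}(F)-z_j(F)$ is exactly one replacement with $\Phi=\Phi_j$.

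To control $Z_\Phi$, take $n=0$ and the Gaussian choice of $\xi$. By Markov's inequality, $r\le1/L_0$ with probability at least $1/2$. For such $\xi$ we have $V(\Phi+\xi)\le V(\Phi)+1$ on $\{X\le L_0\}$. Also $\mathbb E_\Phi[e^{-V(\Phi)};X>L_0]\le Z_G$ by (17). Thus $Z_\Phi\le2e\,z_j(1)+Z_G$, and (20) gives
$$|z_{j+1}(F)-z_j(F)|\le K_n\frac\delta NL_0^{n+4}\big(z_j(1)+Z_G\big).$$

For $F=1$, induction on $j$ gives $|z_j(1)-Z_G|\le K\delta L_0^4Z_G\le Z_G/2$. Summing for general $F$ then gives
$$|z_N(F)-z_0(F)|\le K_n\delta L_0^{n+4}Z_G.$$
Dividing by $Z_N$ and choosing $A$ large proves Theorem 1. ∎

### 5.4 Removing the Cutoff

Under the hypothesis of Corollary 2, Theorem 1 shows that $\langle F\rangle_N-\langle F\rangle_G\to0$ for every bounded $F$ on $H^{-s}$ with four bounded derivatives. Here we use $\|u\|_{H^{-s}}\le\|u\|_4$.

Smooth functions of finitely many Fourier coefficients give convergence of the finite-dimensional marginals.

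Next let $\Pi_R$ project onto $|k|>R$, and take $F=f(\|\Pi_R\phi\|_{H^{-s}}^2)$. Here $f$ is smooth with values in $[0,1]$, vanishes near $0$, and equals $1$ on $[\varepsilon^2,\infty)$. The Gaussian limit from Section 2.2 and dominated convergence give
$$\lim_{R\to\infty}\limsup_{\Lambda\to\infty}P\big(\|\Pi_R\phi_\theta\|_{H^{-s}}>\varepsilon\big)=0.$$
These two facts imply weak convergence in $H^{-s}$. Convergence of the correlators follows from Theorem 1 applied to products of smeared fields. This proves Corollary 2. ∎

## 6 Narrow Networks

We now prove Theorem 3. A narrow network falls into the wells of the potential, and this forces too much of its power into low frequencies.

Up to an additive constant, $V$ equals
$$V_0=\lambda\int(\phi^2-\nu)^2,\qquad\nu=3G_0-\frac\beta{2\lambda}\asymp\Lambda.$$

**Falling into the wells.** Put $\bar a=\sqrt\nu/(N\sqrt{2w(0)})$ and $q=2+K_0/2$. Consider the event that every neuron has
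$$b_i=0,\qquad|c_i|\le\Lambda^{-q},\qquad|a_i-\bar a|\le\Lambda^{-q}.$$
Since $N\sqrt{w(0)}\le K\Lambda^{1+K_0/2}$, on this event $\phi_\theta=\sqrt\nu+O(1/\Lambda)$, and so $V_0\le K$.

The $P_0$-probability of the event is at least $\Lambda^{-KN}e^{-N\bar a^2}$. Moreover $N\bar a^2=\nu p(0)/(2\hat G(0))\le K\Lambda$. Therefore
$$\mathbb E_{P_0}e^{-V_0}\ge e^{-I},\qquad I=K(N\ell+\Lambda),$$
and consequently $P(V_0>2I)\le e^{-I}$.

With $P$-probability tending to one, $\psi=\phi_\theta/\sqrt\nu$ thus satisfies
$$\|\psi^2-1\|_2\le\gamma:=K\ell^{1/2}\Lambda^{-\epsilon/2}.$$
This proves that $\int\phi_\theta^2/G_0\to3$.

**Divergence of the field.** Bernstein's inequality for trigonometric polynomials gives $\|\nabla(\psi^2-1)\|_2\le2\Lambda\gamma$ and $\|\nabla\psi\|_4\le K\Lambda\|\psi\|_4\le K\Lambda$. Hence
$$\|\nabla\psi\|_2^2=\frac14\|\nabla(\psi^2-1)\|_2^2-\int(\psi^2-1)|\nabla\psi|^2\le K\Lambda^2\gamma.$$
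Since $\|\psi\|_2\to1$, the interpolation inequality $\|\psi\|_2^{1+s}\le\|\psi\|_{H^{-s}}\|\psi\|_{H^1}^s$ yields
$$\|\phi_\theta\|_{H^{-s}}\ge K^{-1}\ell^{-s/4}\Lambda^{1/2-s(1-\epsilon/4)}.$$
The power of $\Lambda$ is positive exactly when $s<2/(4-\epsilon)$. This proves Theorem 3. ∎

## 7 Conclusions

The parameter deformation of [1] has a continuum limit on the torus in two and three dimensions, with the usual counterterms and at every positive coupling. In three dimensions the optimal width is $\Lambda^{2+o(1)}$. Up to the $o(1)$, this is the depth of the Wick-ordered potential rather than the number of modes. The proof rests on stability in an arbitrary background, which controls the hidden layers that the deformation could otherwise favor.

The results have the following limits:

- We have not optimized the power of $\log\Lambda$. We do not claim optimal widths in $d=2$ or for uniform frequencies.
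- Theorem 3 concerns Gaussian output weights, the counterterms in (2), and the stated Sobolev spaces. It does not exclude convergence in weaker topologies.
- Our constants depend on the volume.
- A bound on the width does not give an efficient algorithm for sampling the deformed density.

## Appendix A: Feynman Graph Bounds

We use a Hölder inequality for graphs, of the type introduced by Avram and Brown [19].

**Lemma 6.** *Consider a finite loopless multigraph with a symmetric kernel $C_e$ on each edge, and functions $f_v$ at some vertices. Suppose exponents $q_e,q_v\ge1$ satisfy, for every nonempty vertex set $S$,*
$$\sum_{e\subset S}\frac1{q_e}\le|S|-1,\qquad\sum_{e\subset S}\frac1{q_e}+\sum_{v\in S}\frac1{q_v}\le|S|,$$
*where the last sum is over vertices that carry a function. Then, integrating over all vertex positions,*
$$\int\prod_e|C_e|\prod_v|f_v|\le\prod_e\|C_e\|_{q_e}\prod_v\|f_v\|_{q_v}.$$

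*Proof.* Add a root vertex, and regard each $f_v$ as an edge from $v$ to the root. Edmonds' theorem [20] says that a nonnegative edge vector, whose sum inside each nonempty $S$ is at most $|S|-1$, is a convex combination of indicator vectors of forests. Our hypotheses say that $(1/q_e)$ is such a vector on the enlarged graph.

Write $1/q_e=\sum_{\mathsf F\ni e}\alpha_{\mathsf F}$ accordingly. Hölder's inequality bounds the integral by
$$\prod_{\mathsf F}\Big(\int\prod_{e\in\mathsf F}|C_e|^{q_e}\Big)^{\alpha_{\mathsf F}}.$$
Integrate each tree from its leaves, working toward the root when the tree contains it. Each edge contributes at most $\|C_e\|_{q_e}^{q_e}$. ∎

We apply the lemma to (10) and to the two further bounds
$$\mathbb E\Big|\int fWU^i\Big|^2\le L\|f\|_{6/5}^2\quad(i=0,1,2),\tag{21}$$
$$\mathbb E\operatorname{tr}\big((C_Q[W^2])^4\big)\le L\|C_Q\|_2,\qquad C_Q=QCQ.\tag{22}$$

By Wick's theorem, each expectation is a sum of a bounded number of graph integrals. There is a vertex for each explicit integration point and one for each factor $U$. A $U$-vertex has three Wick legs and one explicit edge $C$ to its parent. Every other vertex has at most two Wick legs. A contraction contributes $\min(s,s')\,C$, which is bounded by $|C|$.

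Wick ordering excludes loops. Every vertex has degree at most four, and no pair of vertices is joined by more than three edges. Let $e(S)$ count the edges inside $S$. Then $e(S)\le3$ for $|S|=2$, and $e(S)\le2|S|\le3(|S|-1)$ for $|S|\ge3$. So Lemma 6 applies with all $q_e=3$, and (6) proves (10).

For (21), two vertices $x,x'$ carry $f$, with $q_v=6/5$. Each has one Wick leg and degree at most three. Only sets $S$ containing both need a further check, namely $e(S)/3+5/3\le|S|$. This holds because

- $e(S)\le1$ when $|S|=2$;
- $e(S)\le3$ when $|S|=3$, with one explicit edge and at most two contractions;
- $e(S)\le2|S|-1$ when $|S|\ge4$.

For (22), the graph is four-regular on four vertices and contains a cycle of $C_Q$ edges. Two consecutive edges of the cycle cannot both belong to triple edges. Choose one that does not, and give it exponent $2$. Give all other edges exponent $3$.

For $|S|=2,3,4$, the sums in Lemma 6 are at most $1$, $3/2$ and $17/6$, so the lemma applies. Since $\|C_Q\|_3\le4\|C\|_3$, this proves (22).

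## Appendix B: The Good Event

We prove (13)–(15). Put $q=2\lceil\ell\rceil$, and use three standard facts.

1. By hypercontractivity [21], a random variable in the sum of the Wiener chaoses of degree at most eight has $L^q(\mathbb P)$ norm at most $Kq^4$ times its $L^1(\mathbb P)$ norm.
2. By Markov's inequality, a random variable exceeds $e^5$ times its $L^q(\mathbb P)$ norm with probability at most $\Lambda^{-10}$.
3. For $f\in\mathcal P$, Cauchy–Schwarz on the Fourier series of $f^{q/2}$ gives $\|f\|_\infty\le(q\Lambda+1)^{d/q}\|f\|_q\le K\|f\|_q$.

By the second fact it suffices to bound $L^q(\mathbb P)$ norms. The first and third facts give (13), since $C(x,x)\le KG_0$.

**Proof of (14).** Let $\kappa$ be $g_t$ or a component of $J$. For $d\le3$ and $t\le1$, the heat kernel satisfies
$$\|g_t\|_{6/5}\le Kt^{-1/4},\qquad\|J\|_{6/5}\le K\int_0^ts^{-3/4}\,ds\le Kt^{1/4}.$$
Expand $\omega^j=(U+\eta)^j$, and apply (21) with $f=\kappa(x-\cdot)\,\eta^{j-i}$. By hypercontractivity,
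$$\|\kappa*(W\omega^j)(x)\|_{L^q(\mathbb P)}\le L\sum_{i=0}^j\Big(|\kappa|^{6/5}*|\eta|^{6(j-i)/5}\Big)^{5/6}(x).$$

For $j=1,2$, take the $L^{4/j}$ norm in $x$. Minkowski's inequality and Young's convolution inequality give
$$\big\|\,\|\kappa*(W\omega^j)\|_{4/j}\big\|_{L^q(\mathbb P)}\le L\|\kappa\|_{6/5}(1+\|\eta\|_4)^j.$$
For $j=0$, take the $L^q$ norm in $x$ and use the third fact. This proves (14).

**Proof of (15).** The first operator in (15) is symmetric, so the fourth power of its norm is at most the trace in (22). That trace is nonnegative and has degree eight. By (5),
$$\|C_Q\|_2\le\Big(\sum_k(1-e^{-t|k|^2})^4\hat G(k)^2\Big)^{1/2}+K\sqrt\rho\le K(t^{1/4}+\sqrt\rho).$$
Hypercontractivity and (22) give the first bound.

For the second operator, put $C'=(1+Q)C(1+Q)$, so that $\|C'\|_3\le9\|C\|_3$. The squared Hilbert–Schmidt norm of the operator is nonnegative and has degree four. Its expectation is
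$$2\iint g_{2t}(x-x')\,C'(x,x')\,C(x,x')^2\le K\|g_{2t}\|_\infty\|C\|_3^3\le Lt^{-3/2}.$$
Hypercontractivity gives the second bound. We take $\Omega$ to be the intersection of the finitely many events above. ∎
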